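\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\nn}{\mathbf n}
\newcommand{\cc}{\mathbf c}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Bound states of a 3D Schr\"odinger operator under magnetic steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

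\begin{abstract}
We consider the magnetic Neumann Laplacian on the half-space, with a field of fixed direction whose strength jumps across a plane. Assaad and Giacomelli bounded its ground state energy by the minimum of two model energies, and showed that it is an eigenvalue of a reduced operator if this bound is strict. We prove that the bound is strict for every sign-changing field that is neither parallel to the discontinuity edge nor normal to the boundary. Neither exception can be removed. For the antisymmetric step, only the normal field is exceptional. For steps of constant sign we prove a lower bound that excludes bound states in the planar model. We then apply these results to the spectral assumptions made in semiclassical problems on bounded domains.
\end{abstract}
\maketitle

\section{Introduction}

We study a Schr\"odinger operator on $\R^3_+=\{x\in\R^3:x_2>0\}$ whose magnetic field has a step. Let $\alpha\in(0,\pi)$, $\gamma\in[0,\pi/2]$ and $a\in[-1,1)\setminus\{0\}$. We set
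\[
\nn=(\sin\alpha,-\cos\alpha,0),\quad \bb=(\cos\alpha\sin\gamma,\sin\alpha\sin\gamma,\cos\gamma),\quad \cc=\bb\times\nn,\quad m=\nn\cdot x .
\]
The discontinuity plane $\{m=0\}$ is parallel to $\bb$. It meets the boundary at the angle $\alpha$ along the $x_3$-axis, which we call the edge. The field and its potential are
\[
\mathbf B_{\alpha,\gamma,a}=\big(\one_{\{m>0\}}+a\one_{\{m<0\}}\big)\bb,\qquad
\mathbf A_{\alpha,\gamma,a}=\Phi(m)\cc,\qquad
\Phi(t)=\begin{cases}t,&t\ge0,\\ at,&t<0.\end{cases}
\]
The field makes the angle $\gamma$ with the edge and the angle $\nu_0=\arcsin(\sin\alpha\sin\gamma)$ with the boundary. We denote by $\lambda_{\alpha,\gamma,a}$ the bottom of the spectrum of the Neumann realization of
\[
\mathcal L_{\alpha,\gamma,a}=-(\nabla-i\mathbf A_{\alpha,\gamma,a})^2\quad\text{in }L^2(\R^3_+).
\]
Up to a change of gauge, this is the operator introduced by Assaad and Giacomelli in \cite{AG}.

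\subsection{Motivation}
In a strong magnetic field, the last region of a sample to remain superconducting is found by comparing the energies of model operators \cite{FH}. The operator $\mathcal L_{\alpha,\gamma,a}$ is the model at the points where a discontinuity of the field reaches the boundary. It competes with the energy $\beta_a$ of the step in the whole space, and with the energy $|a|\zeta_{\nu_0}$ of the weaker constant field in the half-space (see Section~\ref{sec:known}). For $\gamma=0$ it reduces to the planar model of Assaad \cite{As}.

The results of \cite{As,AG} on bound states and localization assume that the edge wins this competition strictly. Those papers verify the assumption with Gaussian trial states adapted from \cite{ELP}. This gives an explicit sufficient condition, which holds in a numerically plotted region around $(\alpha,\gamma,a)=(\pi/2,0,-1)$; see \cite[Proposition 1.4]{AG} and the review \cite{Gi}. We know of no later enlargement of this region.

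The corresponding question for corners has advanced further. Bound states were found for almost flat corners in \cite{BFKR} and for almost flat magnetic barriers in the plane in \cite{Mi}. Recently, Kachmar and Sundqvist \cite{KS} treated all convex sectors under a constant field. They mention magnetic steps among the natural next problems.

\subsection{Main results}
\subsubsection{Bottom of the spectrum of $\mathcal L_{\alpha,\gamma,a}$}
A Fourier transform in $x_3$ decomposes $\mathcal L_{\alpha,\gamma,a}$ into operators $\underline{\mathcal L}[\tau]$, $\tau\in\R$, on the half-plane (Section~\ref{sec:red}). Our starting point is \cite[Theorem 1.1]{AG}. (The numbering of \cite{AG} is that of its arXiv version.)

\begin{thmA}
One always has $\lambda_{\alpha,\gamma,a}\le\min(\beta_a,|a|\zeta_{\nu_0})$. If
\begin{equation}\label{eq:strict}
\lambda_{\alpha,\gamma,a}<\min(\beta_a,|a|\zeta_{\nu_0}),
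\end{equation}
then $\lambda_{\alpha,\gamma,a}$ is the lowest eigenvalue of $\underline{\mathcal L}[\tau_*]$ for some $\tau_*\in\R$.
\end{thmA}

Our main theorem decides \eqref{eq:strict} for all sign-changing fields that are not parallel to the edge.

\begin{theorem}\label{thm:main}
Let $a\in[-1,0)$, $\alpha\in(0,\pi)$ and $\gamma\in(0,\pi/2]$.
\begin{enumerate}
\item[(i)] If $(\alpha,\gamma)\ne(\pi/2,\pi/2)$, then \eqref{eq:strict} holds. In particular, $\lambda_{\alpha,\gamma,a}$ is the lowest eigenvalue of some $\underline{\mathcal L}[\tau_*]$.
\item[(ii)] If $(\alpha,\gamma)=(\pi/2,\pi/2)$, then $\lambda_{\alpha,\gamma,a}=\beta_a$, and no $\underline{\mathcal L}[\tau]$ has an eigenvalue.
\end{enumerate}
\end{theorem}

For $\gamma=0$, the right-hand side of \eqref{eq:strict} equals $|a|\Theta_0$, where $\Theta_0$ is the de Gennes constant. In this case both alternatives occur, so the condition $\gamma>0$ above is needed.

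\begin{theorem}\label{thm:par}
Let $\gamma=0$.
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,\pi)$, \eqref{eq:strict} holds for $a=-1$, and for all $a$ close enough to $-1$.
\item[(ii)] For every $a\in[-1,0)$, \eqref{eq:strict} holds if $\alpha$ is close enough to $0$ or to $\pi$.
\item[(iii)] For every $\alpha\in(0,\pi)$ there is $a_0>0$ such that, for $a\in(-a_0,0)$, one has $\lambda_{\alpha,0,a}=|a|\Theta_0$, and this value is not an eigenvalue of any $\underline{\mathcal L}[\tau]$.
\end{enumerate}
\end{theorem}

Steps of constant sign behave differently.

\begin{theorem}\label{thm:pos}
Let $a\in(0,1)$, $\alpha\in(0,\pi)$ and $\gamma\in[0,\pi/2]$. Then
\begin{equation}\label{eq:pos}
\lambda_{\alpha,\gamma,a}\ge a\sqrt{\Theta_0^2\cos^2\nu_0+\sin^2\nu_0}\,.
\end{equation}
If $\gamma\in\{0,\pi/2\}$, then $\lambda_{\alpha,\gamma,a}=a\zeta_{\nu_0}$, and this value is not an eigenvalue of any $\underline{\mathcal L}[\tau]$.
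\end{theorem}

\begin{rem}[On the method]
Gaussian trial states are replaced by the exact ground states of the two competing models. To go below $\beta_a$, we truncate a generalized eigenfunction and correct it locally. This device is due to Goldstone and Jaffe \cite{GJ} (see also \cite{DE}); related magnetic constructions appear in \cite{BFKR,Mi,KS}.

The main difficulty is to go below $|a|\zeta_{\nu_0}$. For small $|a|$, the gain comes from the tail of the half-space ground state, which is not explicit. We average the energy over the position of the step with an exponential weight. The gain then becomes a variance, which an uncertainty inequality bounds from below.

The lower bounds rest on a comparison inequality for the Neumann half-plane (Proposition~\ref{prop:comp}).
\end{rem}

\begin{rem}[Cases left open]
We do not decide whether $\lambda_{\alpha,\gamma,a}=a\zeta_{\nu_0}$ when $a\in(0,1)$ and $0<\gamma<\pi/2$. For $\gamma=0$ and $a<0$, we do not locate the transition between the regimes of Theorem~\ref{thm:par}.
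\end{rem}

\subsubsection{Applications: a semiclassical problem in a bounded domain}
As in \cite{AG}, let $\Omega\subset\R^3$ be smooth, bounded and simply connected. It is divided into $\Omega_1$ and $\Omega_2$ by a cylinder $\mathcal C\times\R$, where $\mathcal C$ is a simple smooth unbounded planar curve. We assume that the cylinder meets $\partial\Omega$ transversally, along a compact curve $\Gamma$. The field is $\mathbf B=(\one_{\Omega_1}+a\one_{\Omega_2})(0,0,1)$.

At $x\in\Gamma$, let $\alpha_x$ be the angle between the two surfaces, measured in $\Omega_1$, and let $\gamma_x\in[0,\pi/2]$ be the angle between $\mathbf B$ and $\Gamma$. The localization of ground states near
\[
D=\{x\in\Gamma:\lambda_{\alpha_x,\gamma_x,a}<|a|\Theta_0\}
\]
and the eigenvalue asymptotics in \cite[Theorems 1.8 and 5.1]{AG} are proved under the assumption $D\neq\emptyset$.

\begin{corollary}\label{cor}
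If $a=-1$, then $D$ consists of all points of $\Gamma$ where $\mathbf B$ is not normal to $\partial\Omega$. For every such geometry, $D\ne\emptyset$ when $a$ equals $-1$ or is close enough to $-1$. If $a\in(0,1)$, then $D=\emptyset$.
\end{corollary}

Likewise, the planar results of \cite{As} assume that $\lambda_{\alpha,0,a}<|a|\Theta_0$ at each point where the discontinuity meets the boundary. By Theorems~\ref{thm:par} and~\ref{thm:pos}, this is automatic for $a=-1$ and impossible for $a>0$.

\subsection{Paper organization}
Section~\ref{sec:known} collects the model operators. Section~\ref{sec:steps} contains the energy estimates. We deduce the three theorems in Section~\ref{sec:proofs} and the corollary in Section~\ref{sec:cor}.

\section{Known effective operators}\label{sec:known}

For a real Lipschitz potential $A$, we write $\nabla_A=\nabla-iA$, with components $\nabla_k$, and $Q_A(u)=\|\nabla_Au\|^2$. The form domain is $H^1_A=\{u\in L^2:\nabla_Au\in L^2\}$. Compactly supported functions that are smooth up to the boundary are dense in it.

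We use gauge invariance, scaling, the IMS formula and the diamagnetic inequality $|\partial_k|u||\le|\nabla_ku|$. In dimension two we also use
\begin{equation}\label{eq:landau}
Q_A(u)\ge\Big|\int(\curl A)|u|^2\Big|,
\end{equation}
valid in the plane, or when $u$ vanishes on the boundary. For these facts see \cite{FH}.

\subsection{A step field on the plane}
Let $\mu_a(\xi)$ be the lowest eigenvalue of $-\partial_t^2+(\Phi(t)-\xi)^2$ on $\R$, and let $\beta_a=\inf_\xi\mu_a(\xi)$. By \cite{HPRS,AK}, we have $\beta_a=a$ for $a\in(0,1)$, and $\beta_{-1}=\Theta_0$. For $a\in[-1,0)$, we have $|a|\Theta_0\le\beta_a<|a|$, and the infimum is attained at a point $\xi_a$. We denote by $\varphi_a$ the positive normalized ground state for $\xi=\xi_a$. Both $\varphi_a$ and $\varphi_a'$ decay exponentially.

\subsection{A constant field on the half-plane}
The number $\Theta_0\in(0,1)$ is the minimum over $\xi$ of the lowest Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$. It is attained at $\xi_0=\sqrt{\Theta_0}$. The normalized ground state $\varphi_0$ is positive on $[0,\infty)$ and belongs to the Schwartz class \cite[Chapter 3]{FH}.

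\subsection{A constant field on the half-space}\label{sec:LP}
Let $\zeta_\nu$ be the bottom of the Neumann spectrum in $\R^3_+$ for a unit field making the angle $\nu\in[0,\pi/2]$ with the boundary. Then $\zeta_0=\Theta_0$ and $\zeta_{\pi/2}=1$. For $0<\nu<\pi/2$, we have $\zeta_\nu\in(\Theta_0,1)$, and $\zeta_\nu$ is the lowest eigenvalue of the Neumann realization of
\begin{equation}\label{eq:LP}
-\partial_Y^2-\partial_Z^2+Y^2\quad\text{on }\{Y\cos\nu+Z\sin\nu>0\};
\end{equation}
see \cite{LP,HM} and \cite[Chapter 6]{FH}. For $\nu=\pi/2$, the spectrum of \eqref{eq:LP} is $[1,\infty)$.

\section{The operator with magnetic steps on the half-space}\label{sec:steps}

\subsection{The reduced 2D operators}\label{sec:red}
Let $\mathbf l=(\cos\alpha,\sin\alpha)$, so that $\cc=(\cos\gamma\,\mathbf l,-\sin\gamma)$. On $\R^2_+=\{x_2>0\}$, the operator $\underline{\mathcal L}[\tau]$ is defined by the form
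\begin{equation}\label{eq:fiber}
\int_{\R^2_+}\big|(\nabla-i\cos\gamma\,\Phi(m)\mathbf l)u\big|^2+\big(\Phi(m)\sin\gamma-\tau\big)^2|u|^2 .
\end{equation}
We have $\lambda_{\alpha,\gamma,a}=\inf_\tau\inf\mathrm{sp}\,\underline{\mathcal L}[\tau]$. We set $D^1=\R^2_+\cap\{m>0\}$ and $D^2=\R^2_+\cap\{m<0\}$.

\begin{proposition}[Comparison with the step energy]\label{prop:beta}
Let $a\in[-1,0)$, $\alpha\in(0,\pi)$ and $\gamma\in[0,\pi/2]$, with $(\alpha,\gamma)\neq(\pi/2,\pi/2)$. Then $\lambda_{\alpha,\gamma,a}<\beta_a$.
\end{proposition}

\begin{proof}
Take $\tau=\xi_a\sin\gamma$ and put $P=\Phi(m)-\xi_a$. After conjugation by $e^{i\xi_a\cos\gamma\,\mathbf l\cdot x}$, the form of $\underline{\mathcal L}[\tau]-\beta_a$ becomes
\[
\mathcal E(u)=\int_{\R^2_+}|(\nabla-i\cos\gamma\,P\mathbf l)u|^2+(P^2\sin^2\gamma-\beta_a)|u|^2 .
\]
Since $\mathbf l\cdot\nabla m=0$, the function $\varphi_a(m)$ solves the associated homogeneous equation in $\R^2_+$. Its outward magnetic normal derivative on $\{x_2=0\}$ is
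\[
h=\cos\alpha\,\varphi_a'(m)+i\sin\alpha\cos\gamma\,P\varphi_a(m).
\]
By our assumption on the angles, $h\not\equiv0$. We can therefore fix $\phi\in C_0^\infty(\overline{\R^2_+})$ with $\int_{\{x_2=0\}}h\bar\phi\,dx_1=-1$.

Let $g\in C_0^\infty([0,\infty))$ be real and equal to $1$ on $[0,1]$, and set $u_N=g(x_2/N)\varphi_a(m)$. As $u_N$ is real, $\mathcal E(u_N)=\int|\nabla u_N|^2+(P^2-\beta_a)u_N^2$. We integrate first in $x_1$, using
\[
\int_\R\varphi_a'^2+\big((\Phi-\xi_a)^2-\beta_a\big)\varphi_a^2=0,\qquad\int_\R\varphi_a\varphi_a'=0 .
\]
This gives $\mathcal E(u_N)=\|g'\|^2/(N\sin\alpha)$. For large $N$ we have $u_N=\varphi_a(m)$ near the support of $\phi$, so Green's formula yields
\[
\mathcal E(u_N+\epsilon\phi)=\frac{\|g'\|^2}{N\sin\alpha}-2\epsilon+\epsilon^2\mathcal E(\phi).
\]
This is negative if we choose first $\epsilon>0$ small and then $N$ large.
\end{proof}

\subsection{Case of a field parallel to the edge}
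Here $\underline{\mathcal L}[\tau]=\underline{\mathcal L}[0]+\tau^2$, so the problem is planar.

\subsubsection{A comparison inequality on the half-plane}
In general, increasing a magnetic field pointwise may lower the ground state energy \cite{Er}. We show that this does not happen when one starts from a constant field on the Neumann half-plane. The proof completes a square in the commutator identity behind \eqref{eq:landau}, in the spirit of \cite{LT}, with coefficients built from $\varphi_0$. For $t\geq0$, set
\[
p(t)=t-\xi_0,\qquad w=-\varphi_0'/\varphi_0,\qquad f=w' .
\]
The equation for $\varphi_0$ and the relation $\xi_0^2=\Theta_0$ give
\begin{equation}\label{eq:ric}
f=w^2-p^2+\Theta_0,\qquad f'=2wf-2p,\qquad w(0)=f(0)=0 .
\end{equation}

\begin{lemma}\label{lem:f}
We have $w>p$ and $0\le f<1$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $g=-\varphi_0'-p\varphi_0=(w-p)\varphi_0$ satisfies
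\[
(e^{-p^2/2}g)'=-(1-\Theta_0)e^{-p^2/2}\varphi_0<0
\]
and tends to $0$ at infinity. Hence $g>0$.

Next, $f\varphi_0^2=\varphi_0'^2-(p^2-\Theta_0)\varphi_0^2$ vanishes at $0$ and at infinity. Its derivative $-2p\varphi_0^2$ is first positive and then negative, so $f\ge0$.

Finally, $(1-f)\varphi_0^2$ has derivative $-2(w-p)\varphi_0^2<0$ and tends to $0$, so it is positive.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $A$ be a Lipschitz potential on $\R^2_+$ and let $B=\curl A$. For all $u\in H^1_A$,
\begin{equation}\label{eq:comp}
Q_A(u)-\Theta_0\|u\|^2\ge\int_{\R^2_+}(B-1)f(x_2)|u|^2+\big(1-f(x_2)^2\big)\big|\partial_1|u|\big|^2 .
\end{equation}
In particular, if $B\ge B_0$ for a constant $B_0>0$, then $Q_A(u)>\Theta_0B_0\|u\|^2$ for all $u\ne0$.
\end{proposition}

\begin{proof}
First let $u\in C_0^\infty(\overline{\R^2_+})$. We write $\rho=|u|^2$, $j=\im(\bar u\nabla_Au)$ and $I=\im(\overline{\nabla_1u}\,\nabla_2u)$, and we evaluate $p,w,f$ at $x_2$. Since $[\nabla_1,\nabla_2]=-iB$, we have $\partial_1j_2-\partial_2j_1=2I-B\rho$. Multiplying by $f$ and using $f(0)=0$, we get
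\begin{equation}\label{eq:curlj}
\int(f'j_1-2fI)=-\int fB\rho .
\end{equation}
Put $E_1=\nabla_1u-ipu$, $E_2=\nabla_2u+wu$ and
\[
S=(1-f^2)|E_1|^2+|E_2-ifE_1|^2=|E_1|^2+|E_2|^2-2f\im(\overline{E_1}E_2).
\]
Expanding, and using $2wf-2p=f'$, we find
\[
S=|\nabla_Au|^2+(f'j_1-2fI)+(w-fp)\partial_2\rho+(p^2+w^2-2fpw)\rho .
\]
By \eqref{eq:ric}, the function $w-fp$ vanishes at $0$ and has derivative $-pf'=2p^2-2fpw$. The last two terms therefore integrate to $\int(w^2-p^2)\rho=\int(f-\Theta_0)\rho$. Together with \eqref{eq:curlj}, this gives the identity
\[
Q_A(u)-\Theta_0\|u\|^2=\int S+\int(B-1)f\rho .
\]
Now $S\ge(1-f^2)|E_1|^2$. By density and Fatou's lemma, the resulting inequality extends to $H^1_A$. Since $|E_1|\ge|\partial_1|u||$, we obtain \eqref{eq:comp}.

If $B\ge1$, the right-hand side of \eqref{eq:comp} is nonnegative. It can vanish only if $|u|$ is independent of $x_1$, which forces $u=0$. The case of a general $B_0$ follows by scaling.
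\end{proof}

\subsubsection{Sign-changing steps}
Let $a<0$. After a dilation and a complex conjugation, $|a|^{-1}\underline{\mathcal L}[0]$ is the magnetic Neumann Laplacian with field
\begin{equation}\label{eq:norm}
B=1-\kappa\one_{\{m>0\}},\qquad\kappa=1+|a|^{-1}\ge2 .
\end{equation}
In the next two proofs, $Q$ denotes its form, and $\mathcal E(u)=Q(u)-\Theta_0\|u\|^2$.

\begin{proposition}\label{prop:thin}
For each $a\in[-1,0)$, we have $\lambda_{\alpha,0,a}<|a|\Theta_0$ if $|\tan\alpha|$ is small enough.
\end{proposition}

\begin{proof}
Put $\ell=x_1\tan\alpha$. Let $F=-(\ell-x_2)_+$ if $\alpha<\pi/2$, and $F=(x_2-\ell)_+$ if $\alpha>\pi/2$. The potential $(-p(x_2)+\kappa F,0)$ generates \eqref{eq:norm}. For real $\chi\in C_0^\infty(0,\infty)$ and $u=\chi(\ell)\varphi_0(x_2)$, we have
\[
\mathcal E(u)=|\cot\alpha|\int\big(\tan^2\alpha\,\chi'^2+W\chi^2\big)\,d\ell,\qquad
W(\ell)=\kappa\int_0^\infty F(\kappa F-2p)\varphi_0^2\,dx_2 .
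\]
In each of the two cases, $W$ is independent of $\alpha$. It thus suffices to find an interval on which $W<0$, and to support $\chi$ there.

In the first case,
\[
W=\kappa\int_0^\ell(\ell-t)\big(\kappa(\ell-t)+2t-2\xi_0\big)\varphi_0^2\,dt,
\]
which is negative for $0<\ell<2\xi_0/\kappa$.

In the second case, take $\ell>\xi_0$. Lemma~\ref{lem:f} gives $-(\varphi_0^2)'\ge2(\ell-\xi_0)\varphi_0^2$ on $[\ell,\infty)$. An integration by parts then gives $\int F^2\varphi_0^2\le(\ell-\xi_0)^{-1}\int F\varphi_0^2$. Hence
\[
W\le\kappa\Big(\frac{\kappa}{\ell-\xi_0}-2(\ell-\xi_0)\Big)\int F\varphi_0^2,
\]
which is negative for large $\ell$.
\end{proof}

\begin{proposition}\label{prop:none}
Fix $\alpha\in(0,\pi)$. If $a<0$ and $|a|$ is small enough, then $\mathcal E(u)>0$ for all $u\ne0$ in the form domain.
\end{proposition}

\begin{proof}
Let $\delta=\sqrt{|a|}$ and $y=\max(-m,0)$. The constants $K$ and $C$ below depend only on $\alpha$.

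\emph{Step 1: two Hardy inequalities.} The sector $D^1$ is tiled by translates of a rhombus, on which the lowest Neumann eigenvalue for a unit field is positive. By scaling, $\delta^{-2}\|v\|^2_{L^2(D^1)}\le CQ(v)$ for every $v$ in the form domain. For real $g\in H^1(\R)$, integration by parts gives
\[
\int_{-\infty}^0\frac{g^2}{(|t|+\delta)^2}\le4\int_{-\infty}^0g'^2+\frac{2g(0)^2}\delta,\qquad
\frac{g(0)^2}\delta\le\int_0^\infty(g'^2+\delta^{-2}g^2).
\]
Applying these to $|v|$ on horizontal lines, we obtain
\begin{equation}\label{eq:H1}
\|v/(y+\delta)\|\le KQ(v)^{1/2}.
\end{equation}
Let $\Sigma=D^2\cap\{x_2<1\}$. If $v=0$ on $D^1$, the term containing $B-1$ in \eqref{eq:comp} vanishes. Lemma~\ref{lem:f} and the classical Hardy inequality on horizontal lines then give $\mathcal E(v)\ge0$ and
\begin{equation}\label{eq:H2}
\|v/y\|_{L^2(\Sigma)}\le K\mathcal E(v)^{1/2}.
\end{equation}

\emph{Step 2: localization.} For $0<\epsilon<1/2$, put
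\[
\phi=\epsilon\big(y+\log(1+y/\delta)\big),\qquad u_1=u\sech\phi,\qquad u_2=u\tanh\phi .
\]
Then $u_2=0$ on $D^1$. The IMS formula and \eqref{eq:H1} give
\begin{equation}\label{eq:IMS}
\mathcal E(u)=\mathcal E(u_1)+\mathcal E(u_2)-\|u_1\nabla\phi\|^2,\qquad
\|u_1\nabla\phi\|\le\epsilon\|u_1\|+\epsilon KQ(u_1)^{1/2}.
\end{equation}
We have $(y+\delta)e^{-\phi}=\delta^\epsilon(y+\delta)^{1-\epsilon}e^{-\epsilon y}$. So, once $\delta$ is small enough in terms of $\epsilon$,
\begin{equation}\label{eq:small}
\max(1-\tanh\phi,\sech\phi)\le2e^{-\phi}\le\epsilon/(y+\delta).
\end{equation}

\emph{Step 3: the norm of $u_1$.} Let $\theta=\min(x_2,1)\tanh\phi$. The function $\theta u_1$ vanishes on $D^1$ and on the boundary, so $\|\theta u_1\|^2\le Q(\theta u_1)$ by \eqref{eq:landau}. Moreover,
\[
|\nabla\theta|\le\one_\Sigma\tanh\phi+|\nabla\phi|,\qquad1-\theta\le(1-\tanh\phi)+\one_\Sigma\tanh\phi .
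\]
Since $u_1\tanh\phi=u_2\sech\phi$, it follows that
\[
\|u_1\|\le Q(u_1)^{1/2}+\|u_1\nabla\phi\|+\|(1-\tanh\phi)u_1\|+2\|u_2\sech\phi\|_{L^2(\Sigma)} .
\]
By \eqref{eq:H1}--\eqref{eq:small}, this implies
\[
(1-\epsilon)\|u_1\|\le(1+2K\epsilon)Q(u_1)^{1/2}+2K\epsilon\,\mathcal E(u_2)^{1/2}.
\]
Inserting this bound in \eqref{eq:IMS}, we get
\[
\mathcal E(u)\ge(1-\Theta_0-C\epsilon)Q(u_1)+(1-C\epsilon)\mathcal E(u_2).
\]
We fix $\epsilon$ so that both coefficients are positive. If $u\ne0$, then $Q(u_1)>0$ by \eqref{eq:H1}, and the claim follows.
\end{proof}

\subsection{Case of a field not parallel to the edge}
Throughout this subsection we assume $\nu:=\nu_0\in(0,\pi/2)$. Our goal is the following result.

\begin{proposition}[Comparison with the boundary energy]\label{prop:zeta}
For every $\kappa>0$, the magnetic Neumann Laplacian on $\R^3_+$ with field $(1-\kappa\one_{\{m>0\}})\bb$ has spectrum below $\zeta_\nu$.
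\end{proposition}

\subsubsection{A ground state for the constant field}
Let $\ee_X$ be a unit vector tangent to the boundary and orthogonal to $\bb$, and let $\ee_Y=\bb\times\ee_X$. Denote by $(X,Y,Z)$ the coordinates in the direct frame $(\ee_X,\ee_Y,\bb)$. We choose the sign of $\ee_X$ so that $x_2=Y\cos\nu+Z\sin\nu$. We set
\[
A=-Y\ee_X,\qquad r=\sqrt{X^2+Y^2},\qquad T=\partial_Y-\cot\nu\,\partial_Z .
\]
Then $\curl A=\bb$. The vector field $T$ is tangent to the boundary: it is the derivative in $Y$ at fixed $(X,x_2)$.

Let $U(Y,x_2)$ be the ground state of \eqref{eq:LP}, written in the variables $(Y,x_2)$. We superpose its magnetic translates with a Gaussian weight, as in the Bargmann transform \cite{Ba}:
\[
\psi=\int_\R e^{-\eta^2/2-i\eta X}\,U(Y-\eta,x_2)\,d\eta .
\]
By Plancherel's theorem in $X$, we have $0\ne\psi\in H^1_A$ and $Q_A(\psi)=\zeta_\nu\|\psi\|^2$. Thus $\psi$ minimizes the Rayleigh quotient, and
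\begin{equation}\label{eq:weak}
\int\nabla_A\psi\cdot\overline{\nabla_Av}=\zeta_\nu\int\psi\bar v\qquad\text{for all }v\in H^1_A .
\end{equation}
An integration by parts in $\eta$ gives $(T+i\partial_X+iX)\psi=0$. Since $\nabla_X=\partial_X+iY$, this reads
\begin{equation}\label{eq:holo}
(T+i\nabla_X)\psi=-(Y+iX)\psi .
\end{equation}

\begin{lemma}\label{lem:decay}
For every $t>0$, the functions $e^{tr}\psi$ and $e^{tr}\nabla_A\psi$ are in $L^2$. Moreover, there is $C_1>0$ such that for all $k=(k_1,k_2)\in\R^2$,
\begin{equation}\label{eq:mom}
\|re^{k_1X+k_2Y}\psi\|\le C_1(1+|k|)\|e^{k_1X+k_2Y}\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega>0$ be bounded and Lipschitz, with $|\nabla\omega|\le t\omega$. Taking $v=\omega^2\psi$ in \eqref{eq:weak} gives
\[
Q_A(\omega\psi)=\zeta_\nu\|\omega\psi\|^2+\|\psi\nabla\omega\|^2\le(1+t^2)\|\omega\psi\|^2 .
\]
Hence $\|\omega\nabla_A\psi\|\le(1+2t)\|\omega\psi\|$. By \eqref{eq:holo}, we have $r|\psi|\le C|\nabla_A\psi|$ pointwise, so
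\[
\|r\omega\psi\|\le C_1(1+t)\|\omega\psi\| .
\]
In particular, $\|\omega\psi\|^2\le\frac43\int_{\{r\le2C_1(1+t)\}}|\omega\psi|^2$. The first claim follows by taking $\omega=\min(e^{tr},N)$ and letting $N\to\infty$. The second follows in the same way with $\omega=\min(e^{k_1X+k_2Y},N)$.
\end{proof}

\subsubsection{Weighted averages of the current}
Let $\rho=|\psi|^2$ and $j=\im(\bar\psi\nabla_A\psi)$. For $k\in\R^2$, we define
\[
M(k)=\int_{\R^3_+}e^{2k_1X+2k_2Y}\rho,\qquad J(k)=\frac1{M(k)}\int_{\R^3_+}e^{2k_1X+2k_2Y}j .
\]
We write $\E_k$ and $\Var_k$ for the mean and the variance with respect to the probability density $M(k)^{-1}e^{2k_1X+2k_2Y}\rho$. By Lemma~\ref{lem:decay}, $M$, $J$ and the moments of $(X,Y)$ are smooth in $k$. Finally, we set
\[
G(k)=\int_0^1\big(2\Var_{(k_1,sk_2)}(Y)-1\big)\,ds .
\]

\begin{lemma}\label{lem:current}
We have $J_X(k)=k_2G(k)$ and $J_Y(k)=-k_1G(k)$.
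\end{lemma}

\begin{proof}
Take $v=e^{2k_1X+2k_2Y}\psi$ in \eqref{eq:weak}. The imaginary part gives
\begin{equation}\label{eq:cons}
k_1J_X+k_2J_Y=0 .
\end{equation}
In particular, $J_X(k_1,0)=0$ for $k_1\ne0$, and hence for all $k_1$ by continuity.

Next, multiply \eqref{eq:holo} by $\bar\psi$ and take the real part. We obtain $j_X=Y\rho+\frac12T\rho$. As $T$ is tangent to the boundary, an integration by parts gives $J_X=\E_k[Y]-k_2$. Therefore $\partial_{k_2}J_X=2\Var_k(Y)-1$, and integrating from $k_2=0$ proves the first formula. The second follows from \eqref{eq:cons} for $k_2\ne0$, and by continuity for $k_2=0$.
\end{proof}

The next lemma is a form of Heisenberg's inequality.

\begin{lemma}\label{lem:unc}
Let $\xi=\theta_1X+\theta_2Y$ with $\theta_1,\theta_2\in\R$ and $\theta_1\ne0$. For every $k\in\R^2$,
\[
2\Var_k(Y)-1\ge\frac{\theta_1^2}{2\Var_k(\xi)}>0 .
\]
\end{lemma}

\begin{proof}
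Let $v=M(k)^{-1/2}e^{k_1X+k_2Y}\psi$, so that $\|v\|=1$, and let
\[
L=T+i\partial_X+iX-k_2-ik_1 .
\]
Then $Lv=0$, and the formal adjoint $L^*$ satisfies $[L,L^*]=2$. The operator $L$ contains only tangential derivatives, so integration by parts produces no boundary terms. Since $v$, $\nabla v$ and $Xv$ are in $L^2$, we get $\|L^*v\|^2=\|Lv\|^2+2\|v\|^2=2$.

Write $V=\Var_k(Y)$ and $W=\Var_k(\xi)$, both positive, and put
\[
g=\frac{Y-\E_k[Y]}V-i\theta_1\frac{\xi-\E_k[\xi]}W,\qquad N=\frac1V+\frac{\theta_1^2}W .
\]
Then $\|gv\|^2=N$ and $L(gv)=(N-i\theta_1\theta_2/W)v$. Hence
\[
N=\re\langle L(gv),v\rangle=\re\langle gv,L^*v\rangle\le\sqrt{2N},
\]
that is, $N\le2$. It follows that $V\ge1/2$ and $2V-1\ge\theta_1^2V/W\ge\theta_1^2/(2W)$.
\end{proof}

Since $\nn\perp\bb$, we can write $\nn=n_1\ee_X+n_2\ee_Y$, where $n=(n_1,n_2)$ is a unit vector.

\begin{lemma}\label{lem:growth}
The function $t\mapsto t^2G(tn)$ is not bounded above on $(0,\infty)$.
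\end{lemma}

\begin{proof}
If $n_1=0$, then $tG(tn)=\int_0^t(2\Var_{sn}(Y)-1)\,ds$. By Lemma~\ref{lem:unc} this is positive and increasing, and the claim follows.

Suppose that $n_1\ne0$. For $s\in[0,1]$, put $\xi_s=n_1X+sn_2Y$ and
\[
W_s(t)=\Var_{(tn_1,tsn_2)}(\xi_s)=\frac12\frac d{dt}\E_{(tn_1,tsn_2)}[\xi_s].
\]
Since $|\xi_s|\le r$, the bound \eqref{eq:mom} gives $\int_R^{2R}W_s(t)\,dt\le C_1(1+2R)$ for all $R>0$. By Lemma~\ref{lem:unc} and the Cauchy--Schwarz inequality,
\[
\int_R^{2R}G(tn)\,dt\ge\frac{n_1^2}2\int_0^1\int_R^{2R}\frac{dt}{W_s(t)}\,ds\ge\frac{n_1^2R^2}{2C_1(1+2R)} .
\]
The right-hand side tends to infinity with $R$. This excludes any bound $G(tn)\le C/t^2$.
\end{proof}

\subsubsection{Averaging over the position of the step}
\begin{proof}[Proof of Proposition~\ref{prop:zeta}]
For $\ell\in\R$, let $A_\ell=A-\kappa(m-\ell)_+\cc$, so that $\curl A_\ell=(1-\kappa\one_{\{m>\ell\}})\bb$. Since $\sin\alpha\neq0$, these fields are translates of one another in the $x_1$ direction. The corresponding operators therefore have the same spectrum.

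By Lemma~\ref{lem:decay}, $\psi\in H^1_{A_\ell}$. Expanding the square, we find
\[
E(\ell):=Q_{A_\ell}(\psi)-\zeta_\nu\|\psi\|^2=2\kappa\int(m-\ell)_+\,j\cdot\cc+\kappa^2\int(m-\ell)_+^2\,\rho .
\]
For $t>0$, we have
\[
\int_\R e^{2t\ell}(m-\ell)_+\,d\ell=\frac{e^{2tm}}{4t^2},\qquad\int_\R e^{2t\ell}(m-\ell)_+^2\,d\ell=\frac{e^{2tm}}{4t^3}.
\]
Moreover, $m=n_1X+n_2Y$ and $\cc=n_1\ee_Y-n_2\ee_X$, so Lemma~\ref{lem:current} gives $J(tn)\cdot\cc=-tG(tn)$. Lemma~\ref{lem:decay} justifies the use of Fubini's theorem, and we obtain
\[
\int_\R e^{2t\ell}E(\ell)\,d\ell=\frac{\kappa M(tn)}{4t^3}\big(\kappa-2t^2G(tn)\big).
\]
By Lemma~\ref{lem:growth}, this is negative for some $t$. Hence $E(\ell)<0$ for some $\ell$, and the min-max principle concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:par} and \ref{thm:pos}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
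(i) Here $0<\nu_0<\pi/2$. A dilation and a complex conjugation show that $\lambda_{\alpha,\gamma,a}/|a|$ is the ground state energy for the field $(1-\kappa\one_{\{m>0\}})\bb$, with $\kappa=1+|a|^{-1}$. Proposition~\ref{prop:zeta} gives $\lambda_{\alpha,\gamma,a}<|a|\zeta_{\nu_0}$, and Proposition~\ref{prop:beta} gives $\lambda_{\alpha,\gamma,a}<\beta_a$. The statement on the eigenvalue follows from Theorem~A.

(ii) Here $\underline{\mathcal L}[\tau]$ is the tensor sum of $-\partial_1^2+(\Phi(x_1)-\tau)^2$ on $\R$ and the Neumann Laplacian on $\R_+$. Its spectrum is $[\mu_a(\tau),\infty)$, and it has no eigenvalue. Taking the infimum over $\tau$ gives $\lambda_{\alpha,\gamma,a}=\beta_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Proposition~\ref{prop:beta} gives $\lambda_{\alpha,0,-1}<\beta_{-1}=\Theta_0$. By density, some $u\in C_0^\infty(\overline{\R^2_+})$ has Rayleigh quotient below $\Theta_0$ for the form \eqref{eq:fiber} with $\tau=0$ and $a=-1$. This quotient is continuous in $a$, so it stays below $|a|\Theta_0$ for $a$ near $-1$. This proves (i).

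Part (ii) is Proposition~\ref{prop:thin}. Part (iii) follows from Proposition~\ref{prop:none} and the upper bound in Theorem~A.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
For \eqref{eq:pos} we split the kinetic energy between two families of slices, as is classical for constant fields \cite{HM,FH}. Choose an orthonormal frame $(\ee_X,\ee_2,\ee_W)$, with $\ee_2=(0,1,0)$, such that $\bb=\sin\nu_0\,\ee_2+\cos\nu_0\,\ee_W$. Let $u\in C_0^\infty(\overline{\R^3_+})$, and let $\theta,\theta'>0$ with $\theta^2+\theta'^2=1$.

On almost every half-plane $\{W=\mathrm{const}\}$, the induced field has a constant sign and modulus at least $a\cos\nu_0$. We rescale $X$ by the factor $\theta$ and apply Proposition~\ref{prop:comp}, after a complex conjugation if necessary. This gives
\[
\theta^2\|\nabla_Xu\|^2+\|\nabla_2u\|^2\ge a\theta\,\Theta_0\cos\nu_0\,\|u\|^2 .
\]
In the same way, \eqref{eq:landau} on the planes $\{x_2=\mathrm{const}\}$ gives
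\[
\theta'^2\|\nabla_Xu\|^2+\|\nabla_Wu\|^2\ge a\theta'\sin\nu_0\,\|u\|^2 .
\]
Adding these and taking the supremum over $(\theta,\theta')$ proves \eqref{eq:pos}.

It remains to treat $\gamma\in\{0,\pi/2\}$. Theorem~A gives $\lambda_{\alpha,\gamma,a}\le a\zeta_{\nu_0}$. If $\gamma=0$, both claims then follow from Proposition~\ref{prop:comp} with $B_0=a$.

If $\gamma=\pi/2$, then $\underline{\mathcal L}[\tau]=-\Delta+(\Phi(m)-\tau)^2$. With $m_\tau=\Phi^{-1}(\tau)$, we have
\[
(\Phi(m)-\tau)^2\ge a^2(m-m_\tau)^2,
\]
and the inequality is strict for $m>\max(0,m_\tau)$. After a rigid motion and a dilation, the operator $-\Delta+a^2(m-m_\tau)^2$ becomes $a$ times \eqref{eq:LP} with $\nu=\nu_0$. Hence $\underline{\mathcal L}[\tau]\ge a\zeta_{\nu_0}$. An eigenfunction at this energy would be a ground state, and could be chosen positive everywhere. The strict inequality between the potentials would then place its energy above $a\zeta_{\nu_0}$, a contradiction.
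\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Let $a=-1$, so that $\beta_a=|a|\Theta_0$. The field is normal to $\partial\Omega$ at $x\in\Gamma$ exactly when $(\alpha_x,\gamma_x)=(\pi/2,\pi/2)$. The description of $D$ thus follows from Proposition~\ref{prop:beta} and Theorem~\ref{thm:main}(ii).

The arc-length parameter of $\mathcal C$ attains a maximum on the compact curve $\Gamma$. At such a point the tangent to $\Gamma$ is vertical, so $\gamma_x=0$. By Theorem~\ref{thm:par}(i), this point belongs to $D$ for all $a$ close enough to $-1$.

Finally, for $a\in(0,1)$, \eqref{eq:pos} gives $\lambda_{\alpha_x,\gamma_x,a}\ge a\Theta_0$ at every $x\in\Gamma$, so $D=\emptyset$. \qed

\end{document}
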